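\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\1{\mathbf 1}
\newcommand{\gH}{\mathfrak H}
\newcommand{\gF}{\mathfrak F}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\sP}{\mathsf P}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{remark}{Remark}

\title{A Short Proof of the Thermodynamic Limit\\ for Quantum Coulomb Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hainzl, Lewin and Solovej proved that the free energy per unit volume converges for three Coulomb systems: a perturbed crystal (in the Schr\"odinger and Hartree-Fock theories), quantum nuclei and electrons in a periodic magnetic field, and electrons with movable classical nuclei. We give a short proof of these three theorems, under slightly weaker assumptions.

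Two arbitrary regular domains are compared directly, by cutting a trial state for one out of an almost optimal state of the other. On average over translations, the electrostatic error is controlled by the energy stored at a single large length scale. This energy tends to zero because its integral over the scales is finite. No reference shape, no rotation and no Graf-Schenker inequality is needed.
\end{abstract}

\tableofcontents

\section*{Introduction}\addcontentsline{toc}{section}{Introduction}

Let $F(\Omega)$ be the ground state energy, or the grand canonical free energy, of a quantum Coulomb system confined to $\Omega\subset\R^3$. The thermodynamic limit is said to exist if
\begin{equation}
F(\Omega_n)=\bar f\,|\Omega_n|+o(|\Omega_n|)
\label{limit}
\end{equation}
along all regular sequences of growing domains, with one and the same constant $\bar f$. Hainzl, Lewin and Solovej \cite{HLS1,HLS2} established \eqref{limit} for three models. Our purpose is to prove their theorems by a simpler method.

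The first and hardest model is the crystal, in which quantum electrons move among clamped nuclei. Fefferman \cite{F} had treated the perfect crystal in dilates of a convex set, and \cite{HLS2} added general domains, defects and the Hartree-Fock approximation. The second model has quantum nuclei and a periodic magnetic field. Without the field it is the system of Lieb and Lebowitz \cite{LL}. In the third model the nuclei are classical but free to move.

These works all rely on a special shape for which screening can be quantified. In \cite{LL,F} it is the ball. In \cite{HLS1,HLS2} it is the tetrahedron, through an inequality of Graf and Schenker \cite{GS} on which later papers \cite{BL,LLS,CL} also rest. The limit is first obtained for tetrahedra, and an abstract theorem with six hypotheses \cite{HLS1} transfers it to other domains. To check these hypotheses for the crystal, one needs auxiliary problems with optimized boundary charges and a stability theorem for matter with dipoles.

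\medskip

We use no special shape. Take a domain $\Omega$, a much larger domain $\Omega'$, and an almost optimal state $\Gamma$ in $\Omega'$. Let $\theta$ be the characteristic function of $\Omega$, smoothed on a scale $\ell$ which is a small fixed fraction of $|\Omega|^{1/3}$. Localizing $\Gamma$ with the translates $\theta_u$ gives trial states $\Gamma_{\theta_u}$ for the translates of $\Omega$. Three facts show that they are good on average.
\begin{description}
\item[(I)] The Coulomb energy $V$ of any system of point charges $\nu$ satisfies
$$\int V(\theta_u\nu)\,du\leq V(\nu)\int\theta^2+C\frac{|\Omega|^2}{\ell^3}\,Q_\ell(\nu),$$
where $Q_\ell(\nu)\geq0$ is the quadratic form with kernel $\ell^{-1}e^{-|x-y|/\ell}$.
\item[(II)] The integral $\int_1^\infty Q_\ell\,d\ell/\ell$ is twice the long range part of the Coulomb energy, and is therefore $O(|\Omega'|)$ by stability. This forces $Q_\ell/|\Omega'|$ to vanish when first $\Omega'$ and then $\ell$ become large.
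\item[(III)] The entropy satisfies $\int S(\Gamma_{\theta_u})\,du\geq S(\Gamma)\int\theta$.
\end{description}
Together they give $\limsup F(\Omega_n)/|\Omega_n|\leq\liminf F(\Omega_n)/|\Omega_n|$, which is \eqref{limit}.

For the crystal one must also screen the nuclei in the layer where $\theta<1$. Localization amounts to mixing $\Gamma$ with the vacuum, and we simply mix it with a state of neutral atoms instead. One continuity estimate then handles both this layer and the defects.

\medskip

Several ingredients come from earlier work. Averaging a smooth cut-off over translations and studying the result in Fourier space is the sliding method of Conlon, Lieb and Yau \cite{CLY}, and (I) is a variant of their lemma. They dispose of the long range error by passing to a Yukawa potential. We keep this error and remove it with (II), which is the main new point. A related link between finite Coulomb energy and summability over scales was found for planar point processes by Huesmann and Lebl\'e \cite{HL}. Inequality (III) is Shearer's lemma \cite{CGFS}, combined with the strong subadditivity of Lieb and Ruskai \cite{LR} in the localized form introduced in \cite{HLS2}. From \cite{HLS2} we also borrow the comparison with the Yukawa potential and the use of the cone property to place screening clouds. Our way of mixing two states is the beam splitter of quantum optics.

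No result of \cite{HLS1,HLS2} is assumed. Apart from textbook analysis, we use the Lieb-Thirring inequality, standard entropy inequalities and, for the last two models only, Baxter's electrostatic inequality.

\medskip

Section \ref{sec:prelim} collects the tools. Section \ref{sec:results} contains the three theorems and the main argument, written for the crystal. The supporting estimates and the two other models are dealt with in Section \ref{sec:proofs}. The appendix is devoted to localization and to (III).

\section{Preliminaries}\label{sec:prelim}

\subsection{Regular domains and cut-off functions}\label{sec:cutoff}

A sequence $\{\Omega_n\}$ of bounded open sets is called \emph{regular} if $|\Omega_n|\to\infty$ and if Fisher's condition \cite{Fisher}
\begin{equation}
\big|\{x\ :\ \dist(x,\partial\Omega_n)\leq t|\Omega_n|^{1/3}\}\big|\leq a\,t^b\,|\Omega_n|,\qquad 0\leq t<t_0,
\label{fisher}
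\end{equation}
holds for some $a,t_0>0$ and $0<b\leq1$. It has the \emph{cone property} if every point of every $\Omega_n$ is the vertex of an open cone of fixed height and aperture contained in $\Omega_n$. By a \emph{domain} we mean a large enough member of a regular sequence, or a translate of one. Constants $C$ may depend on these geometric parameters and on the model, including temperature and chemical potential. They never depend on the domain, nor on the number $\eps$ below.

Fix $0\leq j\in C_c^\infty(B(0,1))$ with $\int j=1$ and let $j_\ell=\ell^{-3}j(\cdot/\ell)$. Given a small $\eps>0$ and a domain $\Omega$ with $|\Omega|^{1/3}\geq\eps^{-4}$, we set
$$\ell=\eps|\Omega|^{1/3},\qquad \theta=\1_G*j_\ell,\qquad\theta_u=\theta(\cdot-u),$$
where $G$ is the union of the cubes $\ell(p+[0,1)^3)$, $p\in\Z^3$, lying at distance at least $3\ell$ from $\Omega^c$. As $\ell\geq\eps^{-3}$, we may assume that $\ell$ exceeds every fixed length in the problem. For $|u|\leq\ell$ we have
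\begin{equation}
\theta_u(x)=0\ \text{ if }\dist(x,\Omega^c)\leq\ell,\qquad \theta_u(x)=1\ \text{ if }\dist(x,\Omega^c)\geq7\ell.
\label{support}
\end{equation}
Hence, by \eqref{fisher},
\begin{equation}
(1-C\eps^b)|\Omega|\leq\int\theta^2\leq\int\theta=|G|\leq|\Omega|.
\label{mass}
\end{equation}
Since $|\nabla f|^2\leq2f\|\nabla^2f\|_\infty$ for every smooth $f\geq0$, we also have
\begin{equation}
|\nabla^2\theta|+|\nabla\sqrt\theta|^2+|\nabla\sqrt{1-\theta}|^2\leq C\ell^{-2}.
\label{derivatives}
\end{equation}

\subsection{Three estimates for classical Coulomb systems}

Let $\nu$ be a real measure made of finitely many point charges $e_i$ and of a bounded density with compact support. Its Coulomb energy is
$$V(\nu)=\frac12\iint_{x\neq y}\frac{d\nu(x)\,d\nu(y)}{|x-y|},$$
and $V_Y(\nu)$ is defined in the same way with the potential $Y(x)=e^{-|x|}/|x|$. We introduce
$$Q_\ell(\nu)=\frac1\ell\iint e^{-|x-y|/\ell}\,d\nu(x)\,d\nu(y),$$
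$$\|\nu\|^2=\int_1^\infty Q_\ell(\nu)\,\frac{d\ell}\ell=\iint v(x-y)\,d\nu(x)\,d\nu(y),\qquad v(x)=\frac{1-e^{-|x|}}{|x|}.$$
With the convention $\hat f(\xi)=\int e^{-i\xi\cdot x}f(x)\,dx$, the Fourier transforms of these two kernels are
\begin{equation}
\frac{8\pi\ell^2}{(1+\ell^2|\xi|^2)^2}\qquad\text{and}\qquad\frac{4\pi}{|\xi|^2(1+|\xi|^2)}.
\label{fourier}
\end{equation}
Thus $Q_\ell\geq0$ and $\|\cdot\|$ is a Hilbert norm. Since $0\leq v\leq v(0)=1$, this norm is at most the total variation, and
\begin{equation}
V(\nu)=V_Y(\nu)+\frac12\|\nu\|^2-\frac12\sum_ie_i^2.
\label{split}
\end{equation}
The next three lemmas are proved in Section \ref{sec:classical}.

\begin{lemma}[Sliding inequality]\label{lem:sliding}
For every finite system of point charges $\nu$,
$$\int_{\R^3}V(\theta_u\nu)\,du\leq V(\nu)\int\theta^2+C\frac{|G|^2}{\ell^3}\,Q_\ell(\nu).$$
\end{lemma}

\begin{lemma}[No energy at large scales]\label{lem:decay}
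Let $\nu_k$ be random measures and let $w_k>0$ be such that $\av{\|\nu_k\|^2}\leq Cw_k$, where $\av{\cdot}$ is the expectation. Then
$$q(\ell):=\liminf_{k\to\infty}\frac{\av{Q_\ell(\nu_k)}}{w_k}\longrightarrow0\qquad\text{as }\ell\to\infty.$$
\end{lemma}

\begin{lemma}[Neutral clusters]\label{lem:neutral}
Let $\nu=\sum_i\nu_i$ be a finite sum, where $\nu_i$ has total charge zero, total variation at most $C$, and support in $\overline B(R_i,d_i)$ with $d_i\leq C$. If each unit ball contains at most $C$ of the $R_i$, then $\|\nu\|^2\leq C'\sum_id_i$.
\end{lemma}

\subsection{States, kinetic energy and entropy}

As in \cite{HLS2}, spin is ignored and the kinetic operator is $T(A)=(-i\nabla+A)^2$ with $A\in L^2_{\rm loc}$. A \emph{state} $\Gamma$ is a density matrix on the fermionic Fock space $\gF(L^2(\R^3))$ with finite mean particle number $\av N$ and finite kinetic energy $\cT=\tr T(A)\gamma$. Here $\gamma$ is the one-body density matrix. We write $\rho$ for the density, $\rho^{(2)}$ for the pair density and $S(\Gamma)=-\tr\Gamma\log\Gamma$. A state \emph{in $\Omega$} has all its particles in $\Omega$, with Dirichlet boundary conditions.

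All states are taken \emph{even}, that is, commuting with $(-1)^N$. This changes none of the infima below. Indeed, quasi-free states are even, and averaging a general $\Gamma$ with $(-1)^N\Gamma(-1)^N$ preserves the energy without lowering the entropy.

The Lieb-Thirring inequality \cite{LT,LS} has the two equivalent forms
\begin{equation}
\int\rho^{5/3}\leq C\cT,\qquad\qquad\tr\big(T(A)-W\big)_-\leq C\int W_+^{5/2},
\label{LT}
\end{equation}
with $C$ independent of $A$. For a state in $\Omega$ and any $\tau>0$, we have
\begin{equation}
\av N\leq\tau\cT+C_\tau|\Omega|,\qquad S(\Gamma)\leq\tau\cT+C_\tau|\Omega|.
\label{NS}
\end{equation}
The first bound follows from \eqref{LT} and H\"older's inequality. The second holds for bosons too. For either statistics, Gibbs' variational principle gives $S-\tau\cT\leq\sum_{n\geq1}n^{-1}\tr e^{-n\tau T(A)}$, and $\tr e^{-tT(A)}\leq(4\pi t)^{-3/2}|\Omega|$ on $\Omega$ by the diamagnetic inequality.

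For a function $0\leq\vartheta\leq1$, the \emph{localized state} $\Gamma_\vartheta$ is constructed in Appendix \ref{app:loc}. Its one-body density matrix is $\sqrt\vartheta\gamma\sqrt\vartheta$ and its pair density is $\vartheta(x)\vartheta(y)\rho^{(2)}(x,y)$. It is quasi-free whenever $\Gamma$ is. In Appendix \ref{app:entropy} we prove the following.

\begin{lemma}[Sliding does not lower the entropy]\label{lem:entropy}
For every state $\Gamma$ in a bounded set,
$$\int_{\R^3}S(\Gamma_{\theta_u})\,du\geq|G|\,S(\Gamma).$$
\end{lemma}

\section{The thermodynamic limit for the three models}\label{sec:results}

We allow $\beta\in(0,\infty]$, the entropy term being absent when $\beta=\infty$. Ground state energies correspond to $\beta=\infty$ and $\mu=0$.

\subsection{The perturbed crystal}

Here $A=0$. Let $\cL$ be a locally finite family of nuclei, with distinct positions $R$ and charges $z_R\geq0$, which is periodic under a lattice $\Lambda$ of rank three. Put $m_{\rm per}=\sum_Rz_R\delta_R$. The perturbed crystal $\cL'$ is obtained by moving each $R$ to $R+d_R$, changing its charge to $z_R+c_R$, and adding defects $(R_i,z_i)$. We assume that $d_R$, $c_R$ and $z_i$ are bounded, that the distances between distinct nuclei of $\cL'$ are bounded away from zero, and that, as $L\to\infty$,
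\begin{equation}
\begin{gathered}
\sup_x\sum_{R\in B(x,L)}|d_R|=o(L^3),\\
\sup_x\Big(\sum_{R\in B(x,L)}|c_R|+\sum_{R_i\in B(x,L)}|z_i|\Big)=o(L^{3/2}).
\end{gathered}
\label{defects}
\end{equation}

Given a fixed charge distribution $m$ and electrons at the points $x_j$, the total charge is $\nu=m-\sum_j\delta_{x_j}$. The free energy of a state is
$$\boxed{\cF(\Gamma,m)=\cT+\av{V(\nu)}-\mu\av N-\beta^{-1}S(\Gamma).}$$
We call $F^{\rm Sch}(\Omega,m)$ its infimum over all states in $\Omega$. We call $F^{\rm HF}(\Omega,m)$ its infimum over the quasi-free ones, that is, those obeying Wick's rule, with pairing allowed \cite{BLS}. Finally, $m_\Omega$ is the charge distribution of the nuclei of $\cL'$ which lie in $\Omega$.

\begin{thm}[The perturbed crystal]\label{thm:crystal}
Let $\beta\in(0,\infty]$ and $\mu\in\R$. There are real numbers $\bar f^{\rm Sch}(\beta,\mu)\leq\bar f^{\rm HF}(\beta,\mu)$, depending on $\cL$ but not on the perturbation, such that
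$$\lim_{n\to\infty}\frac{F^{\rm Sch}(\Omega_n,m_{\Omega_n})}{|\Omega_n|}=\bar f^{\rm Sch}(\beta,\mu),\qquad\lim_{n\to\infty}\frac{F^{\rm HF}(\Omega_n,m_{\Omega_n})}{|\Omega_n|}=\bar f^{\rm HF}(\beta,\mu)$$
for every regular sequence $\{\Omega_n\}$ with the cone property.
\end{thm}

\begin{remark}\rm
This contains \cite[Theorem 6]{HLS2}, where the right sides in \eqref{defects} are $o(L^{6/5})$ and $o(L)$. That theorem also requires $b=1$, the cone property for $\R^3\setminus\Omega_n$, and ${\rm diam}(\Omega_n)\leq C|\Omega_n|^{1/3}$.
\end{remark}

\subsubsection*{Proof of Theorem \ref{thm:crystal}}
We treat both theories at once and write $F$ for either infimum. In the Hartree-Fock case, `state' means `quasi-free state'. The two propositions below are proved in Section \ref{sec:crystal}.

\subsubsection*{Step 1. Stability and continuity.}
A \emph{background} for a domain $\Omega$ is a compactly supported measure $m=\sum_{i\in I}z_i\delta_{R_i}-\sigma$ with
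$$|z_i|\leq C,\qquad0\leq\sigma(x)\leq C,\qquad\#I+\int\sigma\leq C|\Omega|,$$
such that each unit ball contains at most $C$ of the $R_i$, and those with $z_i\neq0$ are at least $1/C$ apart. By \eqref{fisher}, a neighborhood of $\Omega$ of fixed width contains $O(|\Omega|)$ nuclei of $\cL$ and of $\cL'$, so all the distributions met below are backgrounds.

\begin{prop}[Stability and continuity in the background]\label{prop:cont}
There is a constant $C_0$ such that, for every state $\Gamma$ in $\Omega$ and every background $m$,
\begin{gather}
\av{V(\nu)}\geq\tfrac12\av{\|\nu\|^2}-\tfrac14\cT-C|\Omega|,\label{stabV}\\
\cM:=\cF(\Gamma,m)+C_0|\Omega|\geq\tfrac12\av{\|\nu\|^2}+\tfrac12\cT+|\Omega|.\label{stab}
\end{gather}
If $m'=\sum_{i\in I}z'_i\delta_{R'_i}-\sigma'$ is a second background with $|R_i-R_i'|\leq C$ and
\begin{equation}
\sum_{i\in I}\big(|z_i-z_i'|+|R_i-R_i'|\big)+\int(\sigma+\sigma')+\|m-m'\|^2\leq s|\Omega|
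\label{close}
\end{equation}
for some $0<s\leq1$, then
\begin{equation}
\cF(\Gamma,m')\leq\cF(\Gamma,m)+Cs^{1/25}\cM.
\label{cont}
\end{equation}
\end{prop}

\subsubsection*{Step 2. Filling the boundary layer.}
Let $r_0=\sup|d_R|$. A \emph{sample} for $\Omega$ is the restriction $\kappa$ of $m_{\rm per}$ to a set which differs from $\Omega$ only within distance $r_0$ of $\partial\Omega$. This freedom will account for the nuclei which the perturbation moves across the boundary.

\begin{prop}[Localized states as trial states]\label{prop:fill}
Let $\Omega$ be a domain with the cone property and let $\kappa$ be a sample. Then $F(\Omega,\kappa)\leq C|\Omega|$. With $\eps$ and $\theta$ as in Section \ref{sec:cutoff}, every state $\Gamma$ and every $u\in\R^3$ satisfy
\begin{equation}
\cF(\Gamma_{\theta_u},\theta_um_{\rm per})\geq F(\Omega,\kappa)-C\eps^{b/25}|\Omega|.
\label{fill}
\end{equation}
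\end{prop}

\subsubsection*{Step 3. Comparison of two domains.}
Let $\kappa_n$ be any samples for the $\Omega_n$. By Steps 1 and 2, the ratios $F(\Omega_n,\kappa_n)/|\Omega_n|$ are bounded. Let $\bar f$ be their lower limit. Choose a subsequence $(\Omega'_k,\kappa'_k)$ and states $\Gamma^k$ in $\Omega_k'$ such that
$$\frac{\cF(\Gamma^k,\kappa'_k)}{|\Omega'_k|}\longrightarrow\bar f.$$
By \eqref{stab}, \eqref{stabV} and \eqref{NS}, the expectations in these states satisfy
\begin{equation}
\av N_k\leq C|\Omega_k'|,\qquad\av{\|\nu\|^2}_k\leq C|\Omega_k'|,\qquad\av{V(\nu)}_k\geq-C|\Omega_k'|.
\label{apriori}
\end{equation}
Now fix $\eps$ and one pair $(\Omega,\kappa)=(\Omega_n,\kappa_n)$ with $|\Omega|^{1/3}\geq\eps^{-4}$. Let $\theta$ be the cut-off of $\Omega$. We estimate from both sides the integral of
$$\Phi_k(u)=\cF\big(\Gamma^k_{\theta_u},\theta_u\kappa_k'\big).$$

For the upper bound we take the four terms of $\cF$ in turn. The particle number integrates to $|G|\av N_k$. By the IMS formula, the kinetic energy integrates to $|G|\,\cT(\Gamma^k)+\av N_k\int|\nabla\sqrt\theta|^2$. The Coulomb energy equals $\av{V(\theta_u\nu)}_k$, to which Lemma \ref{lem:sliding} applies. For the entropy we have Lemma \ref{lem:entropy}. Using \eqref{mass}, \eqref{derivatives}, \eqref{apriori} and $\ell^{-2}\leq\eps^b$, we obtain
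\begin{align}
\frac1{|G|}\int\Phi_k&\leq\cF(\Gamma^k,\kappa_k')+\frac C{\ell^2}\av N_k-\Big(1-\frac{\int\theta^2}{|G|}\Big)\av{V(\nu)}_k+\frac C{\eps^3}\av{Q_\ell(\nu)}_k\nonumber\\
&\leq\cF(\Gamma^k,\kappa_k')+C\eps^b|\Omega_k'|+C\eps^{-3}\av{Q_\ell(\nu)}_k.
\label{upper}
\end{align}

For the lower bound, choose $D$ with $\Omega\subset B(0,D-r_0)$ and suppose that $\dist(u,\partial\Omega_k')>D$. If $u\notin\Omega_k'$, then $\Phi_k(u)=0$. If $u\in\Omega_k'$, then $\theta_u\kappa_k'=\theta_um_{\rm per}$ and \eqref{fill} applies. The remaining $u$ form a set of measure $o(|\Omega_k'|)$ by \eqref{fisher}, and there $\Phi_k(u)\geq-C_0|\Omega|$ by \eqref{stab}. Therefore
\begin{equation}
\liminf_{k\to\infty}\frac1{|\Omega_k'|}\int\Phi_k\geq F(\Omega,\kappa)-C\eps^{b/25}|\Omega|.
\label{lower}
\end{equation}

Put $q(\ell)=\liminf_k\av{Q_\ell(\nu)}_k/|\Omega_k'|$. This function depends neither on $n$ nor on $\eps$. From \eqref{upper}, \eqref{lower} and \eqref{mass} we get
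\begin{equation}
\boxed{\frac{F(\Omega_n,\kappa_n)}{|\Omega_n|}\leq\bar f+C\eps^{b/25}+C\eps^{-3}\,q\big(\eps|\Omega_n|^{1/3}\big).}
\label{key}
\end{equation}

\subsubsection*{Step 4. Convergence for the periodic crystal.}
By \eqref{apriori} and Lemma \ref{lem:decay}, the last term of \eqref{key} tends to zero as $n\to\infty$. Letting then $\eps\to0$, we conclude that $F(\Omega_n,\kappa_n)/|\Omega_n|\to\bar f$. Two sequences of domains and samples can be interlaced into a single one, with the worse of the two sets of constants. Hence $\bar f$ is the same for all of them.

\subsubsection*{Step 5. The perturbation.}
Let $\kappa_n$ be the sample formed by those $R\in\cL$ for which $R+d_R\in\Omega_n$. With sums running over these $R$ and over the defects in $\Omega_n$,
$$m_{\Omega_n}-\kappa_n=\sum_Rz_R(\delta_{R+d_R}-\delta_R)+\sum_Rc_R\delta_{R+d_R}+\sum_iz_i\delta_{R_i}.$$
Set $L=|\Omega_n|^{1/3}$ and fix a small $t>0$. By \eqref{fisher} and a comparison of volumes, a maximal $tL$-separated subset of $\Omega_n$ has a bounded number of points. The $r_0$-neighborhood of $\Omega_n$ is thus covered by a bounded number of balls of radius $L$, and \eqref{defects} gives
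$$\sum_R|d_R|=o(|\Omega_n|),\qquad\sum_R|c_R|+\sum_i|z_i|=o(|\Omega_n|^{1/2}).$$
We apply Lemma \ref{lem:neutral} to the first sum in $m_{\Omega_n}-\kappa_n$ and bound the norm of the other two by their total variation. This yields $\|m_{\Omega_n}-\kappa_n\|^2=o(|\Omega_n|)$. If the defects are listed in $\kappa_n$ with charge zero, \eqref{close} holds with $s=o(1)$. Using \eqref{cont} in both directions and taking infima, we find
$$F(\Omega_n,m_{\Omega_n})+C_0|\Omega_n|=(1+o(1))\big(F(\Omega_n,\kappa_n)+C_0|\Omega_n|\big).$$
Since $F^{\rm Sch}\leq F^{\rm HF}$ by definition, Theorem \ref{thm:crystal} follows.\qed

\subsection{Quantum nuclei in a periodic magnetic field}

The nuclei are now bosons of charge $z>0$ and mass $M/2$, and their number is denoted by $K$. We assume that ${\rm div}A=0$ and that $\nabla\times A$ is periodic under a lattice $\Lambda$ of rank three. States act on the tensor product of the two Fock spaces, and
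$$\cT=\Big\langle\sum_jT(A)_{x_j}+\frac1M\sum_kT(A)_{R_k}\Big\rangle,\qquad\nu=z\sum_k\delta_{R_k}-\sum_j\delta_{x_j}.$$
We let $F(\Omega)$ be the infimum, over the states in $\Omega$ with $\av K<\infty$, of
\begin{equation}
\boxed{\cF(\Gamma)=\cT+\av{V(\nu)-\mu_1N-\mu_2K}-\beta^{-1}S(\Gamma).}
\label{functional}
\end{equation}
By Gibbs' principle, this is $-\beta^{-1}$ times the logarithm of the grand canonical partition function when $\beta<\infty$.

\begin{thm}[Quantum nuclei]\label{thm:quantum}
For $\beta\in(0,\infty]$ and $\mu\in\R^2$, there is a real number $\bar f(\beta,\mu)$ such that $F(\Omega_n)/|\Omega_n|\to\bar f(\beta,\mu)$ for every regular sequence.
\end{thm}

\subsection{Movable classical nuclei}

Here $A=0$. Let $\zeta$ be either the Dirac mass at $z>0$ (fixed charges) or the Lebesgue measure on $[0,z]$ (variable charges). For a bounded function $w\geq0$ on $\Omega$, we consider the finite measure
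$$d\sP_w(X)=\sum_{K\geq0}\frac1{K!}\prod_{k=1}^Kw(R_k)\,dR_k\,\zeta(dz_k)$$
on the finite configurations $X=\{(R_k,z_k)\}_{k=1}^K$ of nuclei in $\Omega$. We write $\sP=\sP_1$.

A state consists of a probability law for $X$, with $\av K<\infty$, and of an electronic state $\Gamma^X$ for each $X$. Its free energy is \eqref{functional}, where $\cT<\infty$ is the mean kinetic energy of the electrons and $\nu=\sum_kz_k\delta_{R_k}-\sum_j\delta_{x_j}$. When $\beta<\infty$, the law must have a density $g$ with $g\log g\in L^1(\sP)$, and
$$S(\Gamma)=-\int g\log g\,d\sP+\int g\,S(\Gamma^X)\,d\sP.$$
If $H_X$ is the electronic Hamiltonian in $\Omega$, nuclear repulsion included, then the infimum of \eqref{functional} is
$$\boxed{F(\Omega)=-\frac1\beta\log\int\tr e^{-\beta(H_X-\mu_1N-\mu_2K)}\,d\sP(X).}$$
For $\beta=\infty$ and $\mu=0$ the infimum is the ground state energy, minimized over $X$.

\begin{thm}[Movable nuclei]\label{thm:movable}
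The conclusion of Theorem \ref{thm:quantum} holds for fixed charges with $\beta\in(0,\infty]$, and for variable charges with $\beta\in(0,\infty)$.
\end{thm}

\begin{remark}\rm
Theorems \ref{thm:quantum} and \ref{thm:movable} contain Theorems 8 and 10 of \cite{HLS2}, without the condition on the diameter.
\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Classical estimates: proof of Lemmas \ref{lem:sliding}, \ref{lem:decay} and \ref{lem:neutral}}\label{sec:classical}

\begin{proof}[Proof of Lemma \ref{lem:sliding}]
By scaling we may take $\ell=1$. Write
$$h(x)=\int\theta(x+u)\theta(u)\,du=\int e^{ip\cdot x}P(p)\,dp,\qquad P=(2\pi)^{-3}|\hat\theta|^2.$$
The function $P$ is even, and $P(p)\leq C|G|^2(1+|p|)^{-8}$ because $|\hat\theta|\leq|G|\,|\hat j|$. As $h$ is smooth and even, $g(x)=(h(x)-h(0))/|x|$ is continuous and vanishes at the origin. Hence
$$\int V(\theta_u\nu)\,du-V(\nu)\int\theta^2=\frac12\iint g(x-y)\,d\nu(x)\,d\nu(y),$$
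with the diagonal included. In view of \eqref{fourier}, it suffices to show that
$$\hat g(\xi)=4\pi\int P(p)\Big(\frac1{|\xi-p|^2}-\frac1{|\xi|^2}\Big)dp$$
is integrable and bounded above by $C|G|^2(1+|\xi|^2)^{-2}$.

The integral $\int(1+|p|)^{-4}(1+|\xi-p|^{-2})\,dp$ is bounded uniformly in $\xi$. For $|\xi|\leq1$ this gives $-C|G|^2|\xi|^{-2}\leq\hat g(\xi)\leq C|G|^2$. For $|\xi|\geq1$ it shows that the region $|p|>|\xi|/2$ contributes $O(|G|^2|\xi|^{-4})$. In the region $|p|\leq|\xi|/2$ we expand
$$\frac1{|\xi-p|^2}-\frac1{|\xi|^2}=\frac{2\,\xi\cdot p}{|\xi|^4}+O\Big(\frac{|p|^2}{|\xi|^4}\Big).$$
The first term is odd in $p$ and drops out. The second gives again $O(|G|^2|\xi|^{-4})$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:decay}]
Fatou's lemma gives $\int_1^\infty q(t)\,dt/t\leq C$. By \eqref{fourier} we have $Q_\ell\leq4Q_t$ for $\ell\leq t\leq2\ell$. Thus $q(\ell)\log2\leq4\int_\ell^{2\ell}q(t)\,dt/t$, which tends to zero.
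\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:neutral}]
Let $f=v*\nu$. By \eqref{fourier}, $\|\nabla f\|_{H^1(\R^3)}^2=4\pi\|\nu\|^2$. Let $B_i$ be balls centered at the $R_i$, with a fixed radius larger than every $d_i$. They have bounded overlap. By the inequalities of Morrey and Sobolev, $|f(x)-f(R_i)|\leq C|x-R_i|^{1/2}\|\nabla f\|_{H^1(B_i)}$ on $B_i$. Therefore
\begin{align*}
\|\nu\|^2=\sum_i\int\big(f-f(R_i)\big)d\nu_i&\leq C\sum_id_i^{1/2}\|\nabla f\|_{H^1(B_i)}\\
&\leq C\Big(\sum_id_i\Big)^{1/2}\|\nu\|.\qedhere
\end{align*}
\end{proof}

\subsection{The crystal: proof of Propositions \ref{prop:cont} and \ref{prop:fill}}\label{sec:crystal}

\subsubsection{Proof of Proposition \ref{prop:cont}: stability and continuity}
Put $U(m)=V_Y(m)-\frac12\sum_iz_i^2$. By \eqref{split},
\begin{equation}
\av{V(\nu)}=\Big\langle\sum_{j<k}Y(x_j-x_k)\Big\rangle-\frac12\av N+\frac12\av{\|\nu\|^2}-\int\rho\,(Y*m)+U(m).
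\label{expand}
\end{equation}
We first note that
\begin{equation}
\int\big(Y*|m|\big)^p\leq C|\Omega|,\qquad1\leq p\leq8/3.
\label{Lp}
\end{equation}
Indeed, $Y*|m|$ is at most $C\sum_i|x-R_i|^{-1}\1(|x-R_i|<1)$, a sum with boundedly many nonzero terms at each point, plus a bounded function of integral $O(|\Omega|)$.

By \eqref{Lp}, the terms of $U(m)$ which contain $\sigma$ are $O(\|\sigma\|_{L^2}|\Omega|^{1/2})$. The others are
\begin{equation}
\sum_{i<k}z_iz_k\,\widetilde Y(R_i-R_k)-\frac12\sum_iz_i^2,
\label{nuclear}
\end{equation}
where the separation of the charged nuclei allows us to take $\widetilde Y=\min(Y,C)$. This function and its gradient are bounded by $Ce^{-|x|}$. In particular $|U(m)|\leq C|\Omega|$. The first term of \eqref{expand} is nonnegative, and $\int\rho\,|Y*m|\leq C\cT^{3/5}|\Omega|^{2/5}$ by \eqref{LT} and \eqref{Lp}. With \eqref{NS}, this proves \eqref{stabV} and \eqref{stab}.

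When $m$ is replaced by $m'$, only the last three terms of \eqref{expand} change. By Cauchy-Schwarz and \eqref{stab}, the first of them changes by at most
$$\av{\|\nu\|^2}^{1/2}\|m-m'\|+\tfrac12\|m-m'\|^2\leq Cs^{1/2}\cM.$$
For the second, let $W=Y*(m-m')$. Since $Y$ and $\nabla Y$ are integrable, $\int|W|\leq Cs|\Omega|$. By H\"older's inequality and \eqref{Lp},
$$\int|W|^{5/2}\leq\Big(\int|W|\Big)^{1/10}\Big(\int|W|^{8/3}\Big)^{9/10}\leq Cs^{1/10}|\Omega|,$$
so that $\int\rho\,|W|\leq Cs^{1/25}\cT^{3/5}|\Omega|^{2/5}\leq Cs^{1/25}\cM$. In $U$, the terms containing $\sigma$ or $\sigma'$ are $O(s^{1/2}|\Omega|)$, and \eqref{nuclear} changes by at most $C\sum_i(|z_i-z_i'|+|R_i-R_i'|)\leq Cs|\Omega|$. This proves \eqref{cont}.\qed

\subsubsection{Proof of Proposition \ref{prop:fill}: the boundary layer}

\paragraph*{Step 1. A state of neutral atoms.}
By the cone property there is a fixed $r>0$ such that each nucleus $R$ of $\kappa$ lies at bounded distance from a ball $B(y_R,r)\subset\Omega$. We take $y_R=R$ whenever this is possible. Choose $N_0$ orthonormal even functions in $C_c^\infty(B(0,r))$, and let $P_R$ be the projection onto the span of their translates by $y_R$. Set
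$$\gamma_0=\frac1{N_0}\sum_Rz_RP_R.$$
Since $P_R\leq\1_{B(y_R,r)}$ and the balls have bounded overlap, we can fix $N_0$ so that $\gamma_0\leq1$. The density of $\gamma_0$ is $\rho_0=\sum_Rz_Rg_R$, where $g_R$ is a probability density which is even about $y_R$.

Let $\Gamma^{\rm at}$ be the quasi-free state without pairing whose one-body density matrix is $\gamma_0$. Its exchange energy is nonpositive and its entropy is nonnegative. Hence
$$F(\Omega,\kappa)\leq\tr(-\Delta-\mu)\gamma_0+U(\kappa-\rho_0)+\tfrac12\|\kappa-\rho_0\|^2\leq C|\Omega|,$$
where we applied Lemma \ref{lem:neutral} to the clusters $z_R(\delta_R-g_R)$.

\paragraph*{Step 2. Mixing the two states.}
Translating $\Gamma$ by a vector of $\Lambda$, we may assume in \eqref{fill} that $|u|\leq\ell$. We then write $\theta$ for $\theta_u$. By \eqref{support}, $\theta m_{\rm per}=\theta\kappa$. In the notation of Appendix \ref{app:loc}, we define
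$$\widetilde\Gamma=(\Gamma\otimes\Gamma^{\rm at})[J],\qquad Jf=\sqrt\theta f\oplus\sqrt{1-\theta}f.$$
In other words, expectations in $\widetilde\Gamma$ are computed in $\Gamma\otimes\Gamma^{\rm at}$, after replacing each annihilation operator $a(f)$ by $a_1(\sqrt\theta f)+a_2(\sqrt{1-\theta}f)$. With the vacuum in place of $\Gamma^{\rm at}$ we would get $\Gamma_\theta$. If $\Gamma$ is quasi-free, so is $\widetilde\Gamma$.

Put $\gamma_1=\sqrt\theta\gamma\sqrt\theta$ and $\gamma_2=\sqrt{1-\theta}\gamma_0\sqrt{1-\theta}$, with densities $\rho_1$ and $\rho_2$. Both states are even and $\Gamma^{\rm at}$ has no pairing. Expanding, we find that $\widetilde\Gamma$ has the one-body density matrix $\gamma_1+\gamma_2$, so it is a state in $\Omega$. Its pair density is
\begin{multline*}
\theta(x)\theta(y)\rho^{(2)}(x,y)+\rho_1(x)\rho_2(y)+\rho_2(x)\rho_1(y)+\rho_2(x)\rho_2(y)\\
-|\gamma_2(x,y)|^2-2\,{\rm Re}\,\gamma_1(x,y)\overline{\gamma_2(x,y)}.
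\end{multline*}
The second line has a nonpositive integral against $|x-y|^{-1}$. For the mixed term, write $\gamma_1=\sum|f_i\rangle\langle f_i|$ and $\gamma_2=\sum|h_k\rangle\langle h_k|$, and recall that each function $f_i\overline{h_k}$ has a nonnegative Coulomb self-energy. The first line describes $\Gamma_\theta$ in the presence of the classical charge $-\rho_2$.

Only the nuclei within distance $8\ell$ of $\partial\Omega$ contribute to $\gamma_2$. By \eqref{fisher}, their number is $n_0\leq C\eps^b|\Omega|$. The range $E$ of $\gamma_2$ thus has dimension at most $N_0n_0$, and $\tr(1-\Delta)\gamma_2\leq Cn_0$ by \eqref{derivatives}.

For $f\perp E$, the mode $\sqrt{1-\theta}f$ is empty in $\Gamma^{\rm at}$. Therefore $\widetilde\Gamma$ and $\Gamma_\theta$, seen on $\gF(E^\perp)\otimes\gF(E)$, have the same marginal on the first factor. The second factor has dimension $2^{\dim E}$. The inequality $|S_{12}-S_1|\leq S_2$ of Araki and Lieb \cite{AL}, applied to both states, gives
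$$S(\widetilde\Gamma)\geq S(\Gamma_\theta)-2N_0n_0\log2.$$
Altogether,
\begin{equation}
F(\Omega,\kappa)\leq\cF(\widetilde\Gamma,\kappa)\leq\cF(\Gamma_\theta,\kappa-\rho_2)+Cn_0.
\label{glued}
\end{equation}

\paragraph*{Step 3. Removing the atoms from the background.}
We have
$$(\kappa-\rho_2)-\theta\kappa=\sum_Rz_R\nu_R,\qquad\nu_R=(1-\theta)(\delta_R-g_R),$$
with at most $n_0$ nonzero terms. The total charge of $\nu_R$ is $\eta_R=\int\theta g_R-\theta(R)$. If $y_R\neq R$, then $\theta$ vanishes both at $R$ and on the support of $g_R$, so $\eta_R=0$. If $y_R=R$, then $|\eta_R|\leq C\ell^{-2}$ by \eqref{derivatives} and the evenness of $g_R$. Lemma \ref{lem:neutral}, applied to the clusters $z_R(\nu_R-\eta_R\delta_R)$, yields
$$\Big\|\sum_Rz_R\nu_R\Big\|^2\leq Cn_0+Cn_0^2\ell^{-4}\leq Cn_0,$$
because $\ell^4=\eps^4|\Omega|^{4/3}\geq|\Omega|$. So \eqref{close} holds for $m=\theta\kappa$ and $m'=\kappa-\rho_2$, with $s=C\eps^b$. By \eqref{cont} and \eqref{glued},
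$$F(\Omega,\kappa)\leq\cF(\Gamma_\theta,\theta\kappa)+C\eps^{b/25}\big(\cF(\Gamma_\theta,\theta\kappa)+C_0|\Omega|\big).$$
If $\cF(\Gamma_\theta,\theta\kappa)\geq F(\Omega,\kappa)$, then \eqref{fill} is obvious. Otherwise the last parenthesis is at most $C|\Omega|$ by Step 1, and \eqref{fill} follows.\qed

\subsection{Mobile nuclei: proof of Theorems \ref{thm:quantum} and \ref{thm:movable}}

\paragraph*{Step 1. Stability.}
Baxter's inequality \cite{Baxter,LS} states that, for any system of electrons and of nuclei with a common charge $z$,
\begin{equation}
V(\nu)\geq-(2z+1)\sum_j\frac1{d(x_j)},\qquad d(x)=\min_k|x-R_k|.
\label{baxter}
\end{equation}
The same lower bound holds for $V_Y(\nu)$, with any charges $z_k\in[0,z]$. To see this, cut space by an isotropic Poisson process of planes, normalized so that $x$ and $y$ lie in the same cell with probability $e^{-|x-y|}$. Independently, in the spirit of \cite{DL}, give each nucleus the charge $z$ with probability $z_k/z$ and delete it otherwise. Then $V_Y(\nu)$ is the expected sum of the Coulomb energies of the cells. We apply \eqref{baxter} in each cell, noting that $d$ can only increase when nuclei are ignored.

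Since $\int(1/d-1)_+^{5/2}\leq CK$, the second form of \eqref{LT}, used at fixed nuclear positions, gives $\av{V_Y(\nu)}\geq-\frac14\cT-C\av{N+K}$. Hence, by \eqref{split},
\begin{equation}
\av{V(\nu)}\geq\tfrac12\av{\|\nu\|^2}-\tfrac14\cT-C\av{N+K}.
\label{stabV2}
\end{equation}

Let $\Gamma$ be a state in a domain $\Omega$. The number of electrons and the quantum entropy are controlled by \eqref{NS}. For the classical entropy, Gibbs' principle gives
\begin{equation}
-\int g\log g\,d\sP\leq-\lambda\av K+e^\lambda\zeta([0,z])\,|\Omega|\qquad\text{for all }\lambda\geq0.
\label{classS}
\end{equation}
It remains to absorb a multiple of $\av K$. For variable charges we have $\beta<\infty$, and we take $\lambda$ large in \eqref{classS}. For fixed charges, classical or quantum, let $\varphi=\1_{\Omega+B(0,1)}*j$, which equals $1$ on $\Omega$. By \eqref{fourier}, Cauchy-Schwarz and \eqref{fisher},
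$$zK-N=\int\varphi\,d\nu\leq C\|\nabla\varphi\|_{H^1}\|\nu\|\leq\tau\|\nu\|^2+C_\tau|\Omega|$$
for every $\tau>0$. In all cases we arrive at
\begin{equation}
\cF(\Gamma)\geq C^{-1}\Big(\cT+\av{N+K+\|\nu\|^2}\Big)-C|\Omega|.
\label{stab2}
\end{equation}

\paragraph*{Step 2. The limit.}
The vacuum and \eqref{stab2} show that $-C|\Omega|\leq F(\Omega)\leq0$. By \eqref{stabV2} and \eqref{stab2}, almost optimal states satisfy \eqref{apriori}, with $N+K$ in place of $N$.

We now localize both the electrons and the nuclei, as described in the appendix. The Coulomb energy of $\Gamma_{\theta_u}$ is again $\av{V(\theta_u\nu)}$, and Lemma \ref{lem:entropy} remains valid. The IMS formula is not affected by $A$.

Given $u$, pick $y\in\Lambda$ with $|u-y|\leq\ell$ (for classical nuclei take $y=u$). By \eqref{support}, $\Gamma_{\theta_u}$ is a state in $\Omega+y$. The field $A(\cdot+y)-A$ has zero curl and zero divergence, so it is the gradient of a smooth function. A change of gauge then gives $F(\Omega+y)=F(\Omega)$. Consequently
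$$\cF(\Gamma_{\theta_u})\geq F(\Omega)\qquad\text{for all }u\in\R^3,$$
which replaces \eqref{fill}. These are all the facts used in Steps 3 and 4 of the proof of Theorem \ref{thm:crystal}. Those steps, with $\Phi_k(u)=\cF(\Gamma^k_{\theta_u})$, give \eqref{key} for $F(\Omega_n)$ and then both theorems.\qed

\appendix
\section{Localization and the entropy inequality}

\subsection{Localization in Fock space}\label{app:loc}

We use the construction of Derezi\'nski and G\'erard \cite{DG} and of Ammari \cite{Ammari}. Let $\Gamma$ be a density matrix on $\gF(\gH)$ and let $J:\gH'\to\gH$ be a contraction. The map $f\mapsto J^*f\oplus(1-JJ^*)^{1/2}f$ is an isometry from $\gH$ into $\gH'\oplus\gH$. Its second quantization carries $\Gamma$ to $\gF(\gH'\oplus\gH)\simeq\gF(\gH')\otimes\gF(\gH)$. We trace out the second factor and call the result $\Gamma[J]$.

This state is characterized by the following rule. The expectation in $\Gamma[J]$ of a normally ordered monomial in the $a^\dagger(f)$ and $a(f)$ is the expectation in $\Gamma$ of the same monomial, with each $f$ replaced by $Jf$. For bosons one uses normally ordered Weyl operators instead of monomials. Evenness and Wick's rule are therefore preserved. Moreover:
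\begin{itemize}
\item[(a)] $\Gamma[J][J']=\Gamma[JJ']$.
\item[(b)] If $J^*$ is an isometry, then $\Gamma[J]$ is an isometric copy of $\Gamma$ and has the same entropy.
\item[(c)] If $\gH=\gH_1\oplus\gH_2\oplus\gH_3$ and $J$ is the inclusion of some consecutive summands, then $\Gamma[J]$ is the corresponding marginal of $\Gamma$ on $\gF(\gH_1)\otimes\gF(\gH_2)\otimes\gF(\gH_3)$. For fermions this uses that $\Gamma$ is even.
\end{itemize}
The localized state is $\Gamma_\vartheta=\Gamma[\sqrt\vartheta]$. With two quantum species, the construction is applied to each of them.

\subsection{Proof of Lemma \ref{lem:entropy}}\label{app:entropy}

\subsubsection{Quantum particles}
Write $s(\vartheta)=S(\Gamma_\vartheta)$. We first show, as in the appendix of \cite{HLS2}, that
\begin{equation}
s(\vartheta_1+\vartheta_2+\vartheta_3)+s(\vartheta_2)\leq s(\vartheta_1+\vartheta_2)+s(\vartheta_2+\vartheta_3)
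\label{SSA}
\end{equation}
whenever $\vartheta_i\geq0$ and $\vartheta_1+\vartheta_2+\vartheta_3\leq1$. For a set $I\subset\{1,2,3\}$ of consecutive indices, put $\vartheta_I=\sum_{i\in I}\vartheta_i$ and $J_I(f_i)_{i\in I}=\sum_{i\in I}\sqrt{\vartheta_i}f_i$. Then $J_I=\sqrt{\vartheta_I}\,J_I'$, where $J_I'$ is the pointwise scalar product with a unit vector. As $(J'_I)^*$ is an isometry, (a) and (b) give $S(\Gamma[J_I])=s(\vartheta_I)$. By (a) and (c), the states $\Gamma[J_I]$ are marginals of $\Gamma[J_{\{1,2,3\}}]$. So \eqref{SSA} is the inequality $S_{123}+S_2\leq S_{12}+S_{23}$ of Lieb and Ruskai \cite{LR}, which holds for every density matrix on a threefold tensor product.

The rest is the usual proof of Shearer's lemma. Fix $w\in[0,\ell)^3$. For finite $\cP\subset\Z^3$, let
$$\vartheta_\cP=\sum_{p\in\cP}\1_{w+\ell(p+[0,1)^3)}*j_\ell$$
and abbreviate $s(\cP)=s(\vartheta_\cP)$. These numbers are finite by \eqref{NS}, because $\sqrt{\vartheta_\cP}$ is Lipschitz. Let $I$ be the finite set of those $p$ for which $\vartheta_{\{p\}}$ is not identically zero on the bounded set carrying $\Gamma$. Then $s(\cP)=s(\cP\cap I)$, $s(\emptyset)=0$ and $s(I)=S(\Gamma)$. Order $I$ in any way. For $\cP\subset I$, inequality \eqref{SSA} gives
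$$s(\cP)=\sum_{i\in\cP}\big(s(\cP_{\leq i})-s(\cP_{<i})\big)\geq\sum_{i\in\cP}\big(s(I_{\leq i})-s(I_{<i})\big).$$
Let $\cP_G$ label the cubes of $G$, so that $\theta_{w+\ell p}=\vartheta_{\cP_G+p}$. Each $i\in I$ belongs to exactly $\#\cP_G=|G|/\ell^3$ of the sets $\cP_G+p$. Summing over $p$, we obtain
$$\sum_{p\in\Z^3}s(\theta_{w+\ell p})\geq\frac{|G|}{\ell^3}\,s(I).$$
Integration over $w$ ends the proof.\qed

\subsubsection{Classical nuclei}
To define $\Gamma_\vartheta$, we keep each nucleus independently with probability $\vartheta(R_k)$. Given the retained nuclei, the electronic state is the conditional mean of $(\Gamma^X)_\vartheta$. By the binomial formula, taking the union of two configurations maps $\sP_{w}\otimes\sP_{w'}$ to $\sP_{w+w'}$. The law of the retained nuclei is therefore $g_\vartheta\,d\sP_\vartheta$, where
$$g_\vartheta(X)=\int g(X\cup X')\,d\sP_{1-\vartheta}(X').$$
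Put $\tilde s(\vartheta)=-\int g_\vartheta\log g_\vartheta\,d\sP_\vartheta$, which is finite by Jensen's inequality. The density of this law with respect to $\sP$ is $g_\vartheta\prod_k\vartheta(R_k)\leq g_\vartheta$. Together with the concavity of the quantum entropy, this gives
\begin{equation}
S(\Gamma_\vartheta)\geq\tilde s(\vartheta)+\int g(X)\,S\big((\Gamma^X)_\vartheta\big)\,d\sP(X).
\label{mixed}
\end{equation}

If $\vartheta_1+\dots+\vartheta_4=1$, then $g(X_1\cup\dots\cup X_4)$ is a probability density with respect to $\sP_{\vartheta_1}\otimes\dots\otimes\sP_{\vartheta_4}$. Its marginal on the factors $i\in I$ has entropy $\tilde s(\vartheta_I)$. Classical strong subadditivity \cite{RR} shows that $\tilde s$ satisfies \eqref{SSA}. Also $\tilde s(0)=0$ and $\tilde s(1)=-\int g\log g\,d\sP$. The counting argument above then yields $\int\tilde s(\theta_u)\,du\geq|G|\,\tilde s(1)$. Applying the quantum case to each $\Gamma^X$ in \eqref{mixed}, we obtain Lemma \ref{lem:entropy} for the third model.\qed

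\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}

\bibitem{Ammari} Z.~Ammari, \emph{Scattering theory for a class of fermionic Pauli-Fierz models}, J. Funct. Anal. \textbf{208} (2004), 302--359.

\bibitem{AL} H.~Araki and E.~H. Lieb, \emph{Entropy inequalities}, Commun. Math. Phys. \textbf{18} (1970), 160--170.

\bibitem{BLS} V.~Bach, E.~H. Lieb and J.~P. Solovej, \emph{Generalized Hartree-Fock theory and the Hubbard model}, J. Stat. Phys. \textbf{76} (1994), 3--89.

\bibitem{Baxter} J.~R. Baxter, \emph{Inequalities for potentials of particle systems}, Illinois J. Math. \textbf{24} (1980), 645--652.

\bibitem{BL} X.~Blanc and M.~Lewin, \emph{Existence of the thermodynamic limit for disordered quantum Coulomb systems}, J. Math. Phys. \textbf{53} (2012), 095209.

\bibitem{CGFS} F.~R.~K. Chung, R.~L. Graham, P.~Frankl and J.~B. Shearer, \emph{Some intersection theorems for ordered sets and graphs}, J. Combin. Theory Ser. A \textbf{43} (1986), 23--37.

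\bibitem{CLY} J.~G. Conlon, E.~H. Lieb and H.-T. Yau, \emph{The $N^{7/5}$ law for charged bosons}, Commun. Math. Phys. \textbf{116} (1988), 417--448.

\bibitem{CL} M.~A. Csirik and A.~Laestadius, \emph{The non-uniform electron gas}, arXiv:2603.21200.

\bibitem{DL} I.~Daubechies and E.~H. Lieb, \emph{One-electron relativistic molecules with Coulomb interaction}, Commun. Math. Phys. \textbf{90} (1983), 497--510.

\bibitem{DG} J.~Derezi\'nski and C.~G\'erard, \emph{Asymptotic completeness in quantum field theory. Massive Pauli-Fierz Hamiltonians}, Rev. Math. Phys. \textbf{11} (1999), 383--450.

\bibitem{F} C.~Fefferman, \emph{The thermodynamic limit for a crystal}, Commun. Math. Phys. \textbf{98} (1985), 289--311.

\bibitem{Fisher} M.~E. Fisher, \emph{The free energy of a macroscopic system}, Arch. Ration. Mech. Anal. \textbf{17} (1964), 377--410.

\bibitem{GS} G.~M. Graf and D.~Schenker, \emph{On the molecular limit of Coulomb gases}, Commun. Math. Phys. \textbf{174} (1995), 215--227.

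\bibitem{HLS1} C.~Hainzl, M.~Lewin and J.~P. Solovej, \emph{The thermodynamic limit of quantum Coulomb systems. Part I. General theory}, Adv. Math. \textbf{221} (2009), 454--487; arXiv:0806.1708.

\bibitem{HLS2} C.~Hainzl, M.~Lewin and J.~P. Solovej, \emph{The thermodynamic limit of quantum Coulomb systems. Part II. Applications}, Adv. Math. \textbf{221} (2009), 488--546; arXiv:0806.1709.

\bibitem{HL} M.~Huesmann and T.~Lebl\'e, \emph{The link between hyperuniformity, Coulomb energy, and Wasserstein distance to Lebesgue for two-dimensional point processes}, arXiv:2404.18588.

\bibitem{LLS} M.~Lewin, E.~H. Lieb and R.~Seiringer, \emph{The local density approximation in density functional theory}, Pure Appl. Anal. \textbf{2} (2020), 35--73.

\bibitem{LL} E.~H. Lieb and J.~L. Lebowitz, \emph{The constitution of matter: existence of thermodynamics for systems composed of electrons and nuclei}, Adv. Math. \textbf{9} (1972), 316--398.

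\bibitem{LR} E.~H. Lieb and M.~B. Ruskai, \emph{Proof of the strong subadditivity of quantum-mechanical entropy}, J. Math. Phys. \textbf{14} (1973), 1938--1941.

\bibitem{LS} E.~H. Lieb and R.~Seiringer, \emph{The Stability of Matter in Quantum Mechanics}, Cambridge University Press, 2010.

\bibitem{LT} E.~H. Lieb and W.~Thirring, \emph{Bound for the kinetic energy of fermions which proves the stability of matter}, Phys. Rev. Lett. \textbf{35} (1975), 687--689.

\bibitem{RR} D.~W. Robinson and D.~Ruelle, \emph{Mean entropy of states in classical statistical mechanics}, Commun. Math. Phys. \textbf{5} (1967), 288--300.

\end{thebibliography}

\end{document}
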